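\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of bulk and soft edge universality\\ in biorthogonal Laguerre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ particles on the positive half-line whose joint density is proportional to
$$
\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{j=1}^n x_j^\alpha e^{-x_j},\qquad \alpha>-1,\quad \theta>0 .
$$
A theorem of L.~Zhang states that the correlation kernel converges to the sine kernel in the bulk and to the Airy kernel at the soft edge. We give a short, self-contained proof that treats all $\theta>0$ at once. The main observation is that the real part of the phase function is unimodal on each half of every parabola $\Re\sqrt z=\mathrm{const}$. One such parabola serves as the first contour of integration, the three lines theorem supplies the second, and both limits follow by dominated convergence. The proof also applies to products of Ginibre matrices.
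\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Biorthogonal Laguerre ensembles}

Fix $\alpha>-1$ and $\theta>0$. The biorthogonal Laguerre ensemble, also called the Laguerre Muttalib--Borodin ensemble, is the probability density
\begin{equation}\label{eq:ensemble}
\frac1{Z_n}\prod_{1\le i<j\le n}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{j=1}^n x_j^\alpha e^{-x_j},\qquad 0<x_1<\dots<x_n .
\end{equation}
Muttalib \cite{Mut} proposed it as a model of disordered conductors, and Cheliotis \cite{Che} realized it by the squared singular values of a triangular random matrix. The particles form a determinantal point process \cite{Bor,Mut} with correlation kernel
\begin{equation}\label{eq:kernel}
K_n(x,y)=x^\alpha e^{-x}\sum_{j=0}^{n-1}p_j(x)q_j(y^\theta),
\end{equation}
where $p_j$ and $q_j$ are polynomials of degree $j$ such that
\begin{equation}\label{eq:biorth}
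\int_0^\infty p_j(x)q_k(x^\theta)x^\alpha e^{-x}\ud x=\delta_{j,k}.
\end{equation}

Borodin \cite{Bor} found the scaling limit of $K_n$ at the origin. On the global scale, the points $(x_j/(n\theta))^\theta$ follow the Fuss--Catalan law on $(0,x_*)$, where $x_*=(1+\theta)^{1+\theta}/\theta^\theta$; see \cite{CR,FL,FW}. This interval is parametrized by
\begin{equation}\label{eq:param}
x_0=\frac{(\sin((1+\theta)\varphi))^{1+\theta}}{\sin\varphi\,(\sin(\theta\varphi))^\theta},\qquad 0<\varphi<\frac{\pi}{1+\theta},
\end{equation}
and the limiting density at $x_0$ is
\begin{equation}\label{eq:rho}
\rho(\varphi)=\frac{\sin((1+\theta)\varphi)\sin\varphi}{\pi x_0\sin(\theta\varphi)} .
\end{equation}

The sine kernel limit for $\theta=2$ and integer $\alpha$ goes back to \cite{LSZ}. For general parameters, the sine and Airy limits are due to Zhang \cite{Zha}. He derived a double contour integral for $K_n$ and analyzed it by the method of Liu, Wang and Zhang \cite{LWZ} for products of Ginibre matrices. Forrester and Wang \cite{FW} used the same method for the global density.

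In \cite{LWZ,Zha}, one contour is the vertical line through the saddle points. The other is built from the curve that the saddle points trace as $x_0$ varies, which is indented at the origin, cut in two and closed by vertical bars. The integrals are then split into local and global parts at intermediate scales. For the estimates along these contours, \cite{Zha} refers to \cite{LWZ}, where they take up a separate section and $\theta$ is an integer. There is also an obstacle when $\theta<1$. For $\varphi>\pi/2$ the saddle points lie in the left half-plane, and the vertical line through them cannot be reached without crossing poles of the integrand.

Our aim is a proof that needs none of these constructions and estimates, and that is the same for every $\theta>0$.

\subsection{Statement of the main results}

For $u>0$, let
$$
\CC_u=\{(u+iv)^2 : v\in\mathbb R\}=\{z:\Re\sqrt z=u\},
$$
oriented upwards. This parabola opens to the left and surrounds the negative real axis. We also put
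$$
G_n(s)=\Gamma(\alpha+1+\theta s)\prod_{k=0}^{n-1}(s-k)=\frac{\Gamma(\alpha+1+\theta s)\Gamma(s+1)}{\Gamma(s-n+1)} .
$$
We start from the following formula of \cite{Zha} and \cite{FW}, for which we include a short derivation.

\begin{thm}[Integral formula for $K_n$]\label{thm:integral}
Let $\CC$ be a parabola $\CC_u$, or an upward vertical line $\Re s=c>-(\alpha+1)/\theta$. Let $\Sigma$ be a closed curve, disjoint from $\CC$, with winding number one about each of $0,1,\dots,n-1$. Then, for $x,y>0$,
\begin{equation}\label{eq:integral}
K_n(x,y)=\frac{\theta}{(2\pi i)^2}\int_{\CC}\ud s\oint_\Sigma\ud t\,\frac{G_n(s)}{G_n(t)}\,\frac{x^{-\theta s-1}y^{\theta t}}{s-t}.
\end{equation}
\end{thm}

The limiting kernels are
\begin{equation}\label{eq:limits}
K_{\sin}(\xi,\eta)=\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)},\qquad
K_{\Ai}(\xi,\eta)=\frac{\Ai(\xi)\Ai'(\eta)-\Ai'(\xi)\Ai(\eta)}{\xi-\eta}.
\end{equation}
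The main theorem of \cite{Zha} reads as follows.

\begin{thm}[Bulk and soft edge universality]\label{thm:main}
Fix $\alpha>-1$ and $\theta>0$. If $x_0\in(0,x_*)$ is given by \eqref{eq:param}, then
\begin{equation}\label{eq:bulk}
\lim_{n\to\infty}\frac{e^{\pi(\xi-\eta)\cot\varphi}}{\rho(\varphi)x_0^{1-1/\theta}}\,
K_n\left(n\theta\Big(x_0+\frac{\xi}{n\rho(\varphi)}\Big)^{\frac1\theta},\,n\theta\Big(x_0+\frac{\eta}{n\rho(\varphi)}\Big)^{\frac1\theta}\right)=K_{\sin}(\xi,\eta).
\end{equation}
With $c_*=2^{-1/3}(1+\theta)^{2/3+\theta}\theta^{1-\theta}$, we also have
\begin{multline}\label{eq:edge}
\lim_{n\to\infty}e^{2^{-1/3}(1+\theta)^{2/3}(\xi-\eta)n^{1/3}}\,\frac{(1+\theta)^{\frac23+\frac1\theta}n^{\frac13}}{2^{\frac13}}\\
\times K_n\left(n\theta\Big(x_*+\frac{c_*\xi}{n^{2/3}}\Big)^{\frac1\theta},\,n\theta\Big(x_*+\frac{c_*\eta}{n^{2/3}}\Big)^{\frac1\theta}\right)=K_{\Ai}(\xi,\eta).
\end{multline}
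Both limits are uniform for $\xi,\eta$ in compact subsets of $\mathbb R$.
\end{thm}

\subsection{Organization of the rest of the paper}

The proofs are in Section \ref{sec:proofs}. The new step is in Section \ref{sec:phase}, where one differentiation shows that the real part of the phase function has a single maximum on the upper half of each parabola $\CC_u$. The height of this maximum is convex in $u$ by the three lines theorem. Hence the saddle point is the highest point of its own parabola and the lowest point of the ridge formed by the maxima. This gives both contours, and we never have to compute the ridge. Theorem \ref{thm:integral} is proved in Section \ref{sec:proof1} by interpolation, without formulas for $p_j$ and $q_j$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof2}. Section \ref{sec:ginibre} treats products of Ginibre matrices, and the Appendix records the form of Stirling's formula that we use.

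Several ingredients are borrowed. The phase function and its saddle points are those of \cite{LWZ,Zha}, and contours that bend around the negative axis appear in \cite{FW}. Obtaining the sine kernel as the residue left by two crossing contours is a standard device; see Okounkov \cite{Oko}. Our ridge is an analogue of Biane's curve for free convolution with the semicircle law \cite{Bia}, which serves as a contour for Gaussian perturbations of Hermitian matrices in \cite{CNV}. Formulas of the type \eqref{eq:integral} are obtained by integral transforms for a large class of ensembles in \cite{CZ}.

\section{Proofs of the main results}\label{sec:proofs}

Logarithms and powers take their principal values throughout.

\subsection{The phase function on parabolas}\label{sec:phase}

For $x_0\in(0,x_*]$ and $z\notin(-\infty,1]$, define
\begin{equation}\label{eq:f}
f(z)=\int_0^1\log(z-r)\ud r+\theta(z\log z-z)-z\log x_0,
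\end{equation}
so that $f'(z)=(1+\theta)\log z-\log(z-1)-\log x_0$. The real part of $f$ extends continuously to $\mathbb C$. We study it in the variable $\zeta=\sqrt z=u+iv$, and write
$$
U(\zeta)=U(u,v)=\Re f(\zeta^2),\qquad u\ge0 .
$$
This function is even in $v$.

\begin{prop}\label{prop:phase}
For $u\ge0$ and $v>0$ we have $\partial_vU=2vD(u,v)$, where
\begin{equation}\label{eq:D}
D(u,v)=\int_{-1}^1\frac{|r|\ud r}{(u-r)^2+v^2}-\theta\int_0^1\log(u^2+r^2v^2)\ud r-2\theta+\log x_0 .
\end{equation}
In particular $\partial_vD<0$. Moreover, the following statements hold.
\begin{enumerate}
\item[\rm(a)] As $|v|\to\infty$, $U(u,v)/v^2\to-\infty$ locally uniformly in $u\ge0$.
\item[\rm(b)] There is $V(u)\ge0$ such that $U(u,\cdot)$ is strictly increasing on $[0,V(u)]$ and strictly decreasing on $[V(u),\infty)$. The function $V$ is continuous, is positive on $[0,1]$, and vanishes for large $u$.
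\item[\rm(c)] The function $H(u)=\max_vU(u,v)=U(u,V(u))$ is convex on $[0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u>0$; the formula for $u=0$ follows by continuity. We have $\partial_vU=-2\,\Im(\zeta f'(\zeta^2))$. Differentiating \eqref{eq:f} and replacing $r$ by $r^2$ gives
$$
\zeta f'(\zeta^2)=\int_{-1}^1\frac{|r|\ud r}{\zeta-r}+2\theta\,\zeta\log\zeta-\zeta\log x_0 .
$$
Since $\Im(\zeta\log\zeta)=v\int_0^1(1+\log|u+irv|)\ud r$, taking imaginary parts yields \eqref{eq:D}. Both terms of \eqref{eq:D} that depend on $v$ have negative derivative.

From \eqref{eq:D} we get $D\le v^{-2}-2\theta\log v+\log x_0$, which proves (a). Thus $D(u,\cdot)$ decreases to $-\infty$, and this gives $V(u)$. The function $V$ is continuous because it is the unique, locally bounded maximizer of a continuous function. If $u\le1$, the first integral in \eqref{eq:D} tends to $+\infty$ as $v\to0$, so $V(u)>0$. If $u$ is large, then $D<0$ for all $v$, so $V(u)=0$.

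Part (c) is the three lines theorem. Indeed, $U$ is subharmonic for $u>0$, being the sum of $\int_0^1\log|\zeta^2-r|\ud r$ and a harmonic function. If an affine function of $u$ dominates $U$ on two vertical lines, then by (a) and the maximum principle it dominates $U$ between them.
\end{proof}

We next recall the saddle points. In the \emph{bulk case}, $x_0$ is given by \eqref{eq:param} and we put
\begin{equation}\label{eq:w}
w=\frac{\sin((1+\theta)\varphi)}{\sin(\theta\varphi)}e^{i\varphi},\qquad\text{so that}\qquad w-1=\frac{\sin\varphi}{\sin(\theta\varphi)}e^{i(1+\theta)\varphi}.
\end{equation}
Then $f'(w)=0$ by \eqref{eq:param}, and $\Im w=\pi x_0\rho(\varphi)$ by \eqref{eq:rho}. In the \emph{edge case}, $x_0=x_*$ and we put $w=1+1/\theta$. Then
$$
f'(w)=f''(w)=0,\qquad f'''(w)=\frac{\theta^3}{1+\theta}=\frac{2}{c_1^3},\qquad\text{where}\quad c_1=\frac{x_*}{c_*}=\frac{2^{1/3}(1+\theta)^{1/3}}{\theta}.
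$$
In both cases we write $\zeta_0=u_0+iv_0=\sqrt w$ and $m=\Re f(w)$. Note that $u_0>0$. In the edge case $\zeta_0=u_0>1$, and
\begin{equation}\label{eq:cubic}
f(\zeta^2)=m+\frac\kappa3(\zeta-u_0)^3+\bigO(|\zeta-u_0|^4),\qquad \kappa=\Big(\frac{2u_0}{c_1}\Big)^3 .
\end{equation}

\begin{prop}\label{prop:contour}
In both cases $U(u_0,v)<m$ for $v\neq\pm v_0$. Moreover, there is a polygonal path $\gamma$ in $\{\Re\zeta\ge0\}\setminus[0,1]$, symmetric about the real axis and running from the negative to the positive imaginary axis, such that $U>m$ on $\gamma\setminus\{\zeta_0,\bar\zeta_0\}$ and the following holds.
\begin{enumerate}
\item[\rm(a)] In the bulk case, $\gamma$ meets the line $\Re\zeta=u_0$ only at $\bar\zeta_0$ and then at $\zeta_0$, and it crosses the line horizontally at these points.
\item[\rm(b)] In the edge case, $\gamma$ lies in $\Re\zeta\le u_0$, and near $u_0$ it consists of two segments with endpoint $u_0$ and directions $e^{\pm2\pi i/3}$.
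\end{enumerate}
\end{prop}

\begin{proof}
In the bulk case, $f'(w)=0$ gives $D(u_0,v_0)=0$, so $V(u_0)=v_0$. Since $U$ is harmonic near $\zeta_0$, at this point we have $\partial_uU=0$ and $\partial_u^2U=-\partial_v^2U=-2v_0\partial_vD>0$. Let $S$ be a short horizontal segment centered at $\zeta_0$. In the edge case, \eqref{eq:cubic} gives $D(u_0,0)=\frac12\partial_v^2U(u_0,0)=0$, so $V(u_0)=0=v_0$. Let $S$ be a short segment from $u_0$ in the direction $e^{2\pi i/3}$. In both cases the first assertion follows, $H(u_0)=m$, and $U>m$ on $S\setminus\{\zeta_0\}$.

Let $u_1+iv_1\ne\zeta_0$ be an endpoint of $S$. Then $H(u_1)\geq U(u_1,v_1)>H(u_0)$. By convexity, $H(u)>m$ whenever $u_1$ lies between $u_0$ and $u$. From the endpoint, go vertically to the graph of $V$, and then follow the graph away from $u_0$. Stop at the imaginary axis if $u_1<u_0$, and at the real axis if $u_1>u_0$. By Proposition \ref{prop:phase}(b), this curve lies in $\{U>m\}$ and avoids $[0,1]$. By compactness, so does a sufficiently fine inscribed polygonal line. We take the upper half of $\gamma$ to be $S$ together with these polygonal lines, two in the bulk case and one in the edge case.
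\end{proof}

The image of $\gamma$ under $\zeta\mapsto\zeta^2$ is a closed curve that avoids $[0,1]$. Its upper half runs from $(1,\infty)$ to $(-\infty,0)$ within $\Im z\ge0$, so the curve has winding number one about each point of $[0,1]$.

\subsection{Proof of Theorem \ref{thm:integral}}\label{sec:proof1}

Fix $y>0$. For $\Re s>-(\alpha+1)/\theta$, the integral $\int_0^\infty x^{\theta s+\alpha+k}e^{-x}\ud x$ equals $\Gamma(\alpha+1+\theta s)$ times a polynomial of degree $k$ in $s$. Hence, by \eqref{eq:kernel},
\begin{equation}\label{eq:mellin}
\int_0^\infty x^{\theta s}K_n(x,y)\ud x=\Gamma(\alpha+1+\theta s)L(s),
\end{equation}
where $L$ is a polynomial of degree less than $n$. For $j=0,\dots,n-1$, the function $x^{\theta j}$ is a linear combination of $q_0(x^\theta),\dots,q_{n-1}(x^\theta)$. By \eqref{eq:biorth}, the left side of \eqref{eq:mellin} therefore equals $y^{\theta j}$ at $s=j$. This determines $L$, and Lagrange's interpolation formula, written as a sum of residues, gives
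\begin{equation}\label{eq:lagrange}
\Gamma(\alpha+1+\theta s)L(s)=\frac1{2\pi i}\oint_\Sigma\frac{G_n(s)}{G_n(t)}\frac{y^{\theta t}}{s-t}\ud t,\qquad s\in\CC .
\end{equation}
On the other hand, Mellin inversion in \eqref{eq:mellin} gives
$$
K_n(x,y)=\frac{\theta}{2\pi i}\int_{\CC}\Gamma(\alpha+1+\theta s)L(s)\,x^{-\theta s-1}\ud s
$$
when $\CC$ is a vertical line. The same holds for $\CC=\CC_u$. Indeed, between $\CC_u$ and the line $\Re s=u^2$ the integrand is analytic, and it decays exponentially by \eqref{eq:stirling}. Inserting \eqref{eq:lagrange} proves \eqref{eq:integral}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

From now on $\Sigma$ is the image of $\gamma$ under $\zeta\mapsto\zeta^2$. We set
$$
A_n(z)=\frac{G_n(nz)\,(n\theta)^{-n\theta z}x_0^{-nz}}{\sqrt{2\pi}\,n^n(n\theta)^{\alpha+1/2}},\qquad X=x_0e^{a/n},\qquad Y=x_0e^{b/n},
$$
where $a$ and $b$ are real. Replacing $s,t$ by $ns,nt$ in \eqref{eq:integral}, we obtain
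\begin{equation}\label{eq:In}
X^{1/\theta}K_n\big(n\theta X^{1/\theta},n\theta Y^{1/\theta}\big)=I_n:=\frac1{(2\pi i)^2}\int_{\CC_u}\ud s\oint_\Sigma\ud t\,\frac{A_n(s)}{A_n(t)}\frac{e^{bt-as}}{s-t},
\end{equation}
for any $u$ such that $\Sigma$ lies to the left of $\CC_u$.

Let $R_\beta$ be the ratio of Stirling's approximation to the gamma function, defined in \eqref{eq:R}. Since $\int_0^1\log(z-r)\ud r=z\log z-(z-1)\log(z-1)-1$, we have the identity
\begin{equation}\label{eq:An}
A_n(z)=g(z)e^{nf(z)}E_n(z),\qquad g(z)=\frac{z^{\alpha+1}}{(z-1)^{1/2}},\qquad E_n(z)=\frac{R_1(nz-n)}{R_1(nz)R_{\alpha+1}(n\theta z)}.
\end{equation}
We apply properties (R1)--(R3) of the Appendix, with $n$ large. By (R2), $E_n\to1$ locally uniformly off $(-\infty,1]$. If $\Re\sqrt s\ge u_0$, then $|s+r|=|\sqrt s+i\sqrt r|\,|\sqrt s-i\sqrt r|\ge u_0^2$ for all $r\ge0$, so $E_n(s)$ is bounded by (R1) and (R2). For $t\in\Sigma$, the factor $R_{\alpha+1}(n\theta t)$ is bounded by (R1). Also $R_1(nt)/R_1(nt-n)\to1$ uniformly on $\Sigma$, by (R2) where $\Re t\ge0$ and by (R3) where $\Re t\le0$. Thus $1/E_n$ is bounded on $\Sigma$, and
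\begin{equation}\label{eq:bound}
\left|\frac{A_n(s)}{A_n(t)}\right|\le C\,|g(s)|\,e^{n(\Re f(s)-\Re f(t))},\qquad \Re\sqrt s\ge u_0,\quad t\in\Sigma .
\end{equation}
All constants and limits below are uniform for $\xi,\eta$ in a fixed compact set.

\paragraph{Proof of \eqref{eq:bulk}}
Here $X=x_0+\xi/(n\rho(\varphi))$ and $Y=x_0+\eta/(n\rho(\varphi))$. Since $\Im w=\pi x_0\rho(\varphi)$, we have $a\to\pi\xi/\Im w$ and $b\to\pi\eta/\Im w$.

Take $u$ large in \eqref{eq:In} and integrate in $s$ first. For each $t\ne w,\bar w$, move $\CC_u$ to $\CC_{u_0}$. The decay needed for this follows from \eqref{eq:bound} and Proposition \ref{prop:phase}(a). The poles of $A_n$ lie on the negative axis and are not crossed. The pole $s=t$ is crossed exactly when $t$ lies to the right of $\CC_{u_0}$, that is, on the arc of $\Sigma$ from $\bar w$ to $w$. Therefore
\begin{equation}\label{eq:split}
I_n=\frac1{2\pi i}\int_{\bar w}^we^{(b-a)t}\ud t+J_n,
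\end{equation}
where $J_n$ is the double integral in \eqref{eq:In} with $u=u_0$. By \eqref{eq:bound},
$$
|J_n|\le C\int_{\CC_{u_0}}\int_\Sigma\frac{|g(s)|e^{C|s|}}{|s-t|}\,e^{n(\Re f(s)-\Re f(t))}\,|\mathrm dt|\,|\mathrm ds| .
$$
The right side is finite for $n=1$. Indeed, $\Re f(s)/|s|\to-\infty$ along $\CC_{u_0}$, the function $g$ is locally integrable there, and $1/|s-t|$ is integrable at the two crossings because they are transversal. By Proposition \ref{prop:contour}, $\Re f(s)<m<\Re f(t)$ almost everywhere. Hence $J_n\to0$ by dominated convergence.

The first term in \eqref{eq:split} equals
$$
e^{(b-a)\Re w}\,\frac{\sin((b-a)\Im w)}{\pi(b-a)},
$$
which converges to $x_0\rho(\varphi)\,e^{\pi(\eta-\xi)\cot\varphi}K_{\sin}(\xi,\eta)$. Since $X\to x_0$ in \eqref{eq:In}, we obtain \eqref{eq:bulk}.

\paragraph{Proof of \eqref{eq:edge}}
Here $X=x_*+c_*\xi n^{-2/3}$ and $Y=x_*+c_*\eta n^{-2/3}$. Put $\epsilon=(\kappa n)^{-1/3}=c_1/(2u_0n^{1/3})$. Then
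\begin{equation}\label{eq:ab}
a=\frac{\xi}{2u_0\epsilon}+\bigO(\epsilon),\qquad b=\frac{\eta}{2u_0\epsilon}+\bigO(\epsilon).
\end{equation}
By Proposition \ref{prop:contour}(b), we may take $u=u_0+\epsilon$ in \eqref{eq:In}. Substituting
$$
s=\zeta^2,\quad \zeta=u_0+\epsilon\mu,\qquad t=\omega^2,\quad \omega=u_0+\epsilon\lambda,
$$
we find
\begin{equation}\label{eq:scaled}
\frac{n^{1/3}}{c_1}e^{(a-b)w}I_n=\frac1{(2\pi i)^2}\int_{1+i\mathbb R}\ud\mu\int_{(\gamma-u_0)/\epsilon}\ud\lambda\;
\frac{A_n(s)}{A_n(t)}\,\frac{e^{b(t-w)-a(s-w)}}{\mu-\lambda}\,\frac{2\zeta\omega}{u_0(\zeta+\omega)} .
\end{equation}
By \eqref{eq:ab}, for all $\mu$ and $\lambda$,
\begin{equation}\label{eq:linear}
a(s-w)=\xi\mu+\bigO\big(\epsilon(1+|\mu|^2)\big),\qquad b(t-w)=\eta\lambda+\bigO\big(\epsilon(1+|\lambda|^2)\big).
\end{equation}
For fixed $\mu$ and $\lambda$, \eqref{eq:cubic} and \eqref{eq:An} give $A_n(s)/A_n(t)\to e^{\mu^3/3-\lambda^3/3}$, while the last factor in \eqref{eq:scaled} tends to $1$.

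It remains to dominate the integrand. Since $D$ decreases in $v$, we have
$$
U(u,v)\le U(u,0)+v^2D(u,0)\qquad\text{for all real } v .
$$
For $u=u_0+\epsilon$, \eqref{eq:cubic} gives $U(u,0)=m+\kappa\epsilon^3/3+\bigO(\epsilon^4)$ and $D(u,0)=\frac12\partial_v^2U(u,0)=-\kappa\epsilon+\bigO(\epsilon^2)$. On $\gamma\setminus\{u_0\}$, the quotient $(U(\omega)-m)/|\omega-u_0|^3$ is continuous and positive, and it tends to $\kappa/3$ at $u_0$. As $n\kappa\epsilon^3=1$, there is $\delta>0$ such that for large $n$, along the whole of both contours,
$$
n(\Re f(s)-m)\le1-\tfrac12(\Im\mu)^2,\qquad n(\Re f(t)-m)\ge2\delta|\lambda|^3 .
$$
Also $|\mu-\lambda|\ge1$, and both $g(s)$ and the last factor in \eqref{eq:scaled} grow at most polynomially in $|\mu|$. By \eqref{eq:bound} and \eqref{eq:linear}, the integrand is $\bigO(e^{-|\mu|^2/4-\delta|\lambda|^3})$.

Apart from its two segments at the origin, the $\lambda$-contour has length $\bigO(1/\epsilon)$ and lies at a distance of order $1/\epsilon$ from the origin, so this part is negligible. On the two segments we apply dominated convergence. Let $\gamma_L$ consist of the rays from $\infty e^{-2\pi i/3}$ to $0$ and from $0$ to $\infty e^{2\pi i/3}$. Then \eqref{eq:scaled} converges to
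$$
\frac1{(2\pi i)^2}\int_{1+i\mathbb R}\ud\mu\int_{\gamma_L}\ud\lambda\,\frac{e^{\mu^3/3-\xi\mu}}{e^{\lambda^3/3-\eta\lambda}}\frac1{\mu-\lambda}
=\int_0^\infty\Ai(\xi+r)\Ai(\eta+r)\ud r=K_{\Ai}(\xi,\eta).
$$
The first equality uses $1/(\mu-\lambda)=\int_0^\infty e^{-r(\mu-\lambda)}\ud r$ and the contour integral for $\Ai$. The second is the usual integral form of the Airy kernel \cite{TW}. Finally,
$$
\frac{X^{1/\theta}}{c_1}\to\frac{(1+\theta)^{2/3+1/\theta}}{2^{1/3}},\qquad (a-b)w=2^{-1/3}(1+\theta)^{2/3}(\xi-\eta)n^{1/3}+o(1),
$$
so \eqref{eq:edge} follows from \eqref{eq:In}. Theorem \ref{thm:main} is proved. \qed

\section{Integer $\theta$ and products of Ginibre matrices}\label{sec:ginibre}

Consider a product of $M$ independent complex Ginibre matrices of sizes $(n+\nu_j)\times(n+\nu_{j-1})$, where $\nu_0=0$ and $\nu_1,\dots,\nu_M\ge0$ are fixed. By \cite[Proposition 5.1]{KZ}, its squared singular values have the correlation kernel
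$$
K_n^\nu(y,x)=\frac1{(2\pi i)^2}\int_{-1/2+i\mathbb R}\ud s\oint_\Sigma\ud t\,\frac{G_n^\nu(s)}{G_n^\nu(t)}\frac{x^{-s-1}y^t}{s-t},\qquad
G_n^\nu(s)=\prod_{k=0}^{n-1}(s-k)\prod_{j=1}^M\Gamma(s+\nu_j+1),
$$
where $\Sigma$ now surrounds $0,\dots,n-1$ in $\Re t>-1/2$. As in Section \ref{sec:proof1}, the line can be replaced by a parabola that has $\Sigma$ on its left. Then $n^{M-1}XK_n^\nu(n^MY,n^MX)$ is the integral $I_n$ of \eqref{eq:In}, with $\theta=M$ and two changes in \eqref{eq:An}. The exponent $\alpha+1$ in $g$ becomes $\frac12+\sum_{j=1}^M(\nu_j+\frac12)$, and $R_{\alpha+1}(n\theta z)$ becomes $\prod_{j=1}^MR_{\nu_j+1}(nz)$. Neither change affects Section \ref{sec:proof2}. The argument therefore also proves the bulk and soft edge limits of \cite[Theorems 1.1 and 1.2]{LWZ}.

\appendix

\section{Stirling's formula}

For fixed real $\beta$, put
\begin{equation}\label{eq:R}
R_\beta(z)=\frac{\sqrt{2\pi}\,z^{z+\beta-1/2}e^{-z}}{\Gamma(z+\beta)},
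\end{equation}
with boundary values from either side on the negative axis. As $z\to\infty$,
\begin{equation}\label{eq:stirling}
R_\beta(z)=\big(1+\bigO(1/z)\big)\times
\begin{cases}
1,&\Re z\ge0,\\
1-e^{\pm2\pi i(z+\beta)},&\Re z\le0,\ \pm\Im z\ge0 .
\end{cases}
\end{equation}
The first line is Stirling's formula \cite[Section 5.11]{DLMF}. The second follows from the first, because the reflection formula for $\Gamma$ can be written as $R_\beta(z)R_{1-\beta}(-z)=1-e^{\pm2\pi i(z+\beta)}$ for $\pm\Im z\geq0$. We use three immediate consequences.
\begin{itemize}
\item[(R1)] $R_\beta$ is bounded for $|z|\ge1$. The function $R_1$ is bounded everywhere, since it also tends to $0$ at the origin.
\item[(R2)] $R_\beta(z)\to1$ as the distance from $z$ to $(-\infty,0]$ tends to infinity.
\item[(R3)] $R_1(z)/R_1(z-n)\to1$ as $z\to\infty$ in $\Re z\le0$, uniformly in $n\in\mathbb N$, since the periodic factors in \eqref{eq:stirling} cancel.
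\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bia} P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{Bor} A. Borodin, Biorthogonal ensembles, Nuclear Phys. B 536 (1999), 704--732.

\bibitem{Che} D. Cheliotis, Triangular random matrices and biorthogonal ensembles, Statist. Probab. Lett. 134 (2018), 36--44.

\bibitem{CNV} T. Claeys, T. Neuschel and M. Venker, Boundaries of sine kernel universality for Gaussian perturbations of Hermitian matrices, arXiv:1712.08432.

\bibitem{CR} T. Claeys and S. Romano, Biorthogonal ensembles with two-particle interactions, Nonlinearity 27 (2014), 2419--2444.

\bibitem{CZ} T. Claeys and J. Zhang, Biorthogonal ensembles of derivative type, arXiv:2601.18427.

\bibitem{FL} P. J. Forrester and D.-Z. Liu, Raney distributions and random matrix theory, J. Stat. Phys. 158 (2015), 1051--1082.

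\bibitem{FW} P. J. Forrester and D. Wang, Muttalib--Borodin ensembles in random matrix theory --- realisations and correlation functions, Electron. J. Probab. 22 (2017), no. 54, 1--43.

\bibitem{KZ} A. B. J. Kuijlaars and L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, Comm. Math. Phys. 332 (2014), 759--781.

\bibitem{LWZ} D.-Z. Liu, D. Wang and L. Zhang, Bulk and soft-edge universality for singular values of products of Ginibre random matrices, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 1734--1762; arXiv:1412.6777.

\bibitem{LSZ} T. Lueck, H.-J. Sommers and M. R. Zirnbauer, Energy correlations for a random matrix model of disordered bosons, J. Math. Phys. 47 (2006), 103304.

\bibitem{Mut} K. A. Muttalib, Random matrix models with additional interactions, J. Phys. A 28 (1995), L159--L164.

\bibitem{Oko} A. Okounkov, Symmetric functions and random partitions, in: Symmetric Functions 2001: Surveys of Developments and Perspectives, Kluwer, Dordrecht, 2002, 223--252.

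\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994), 151--174.

\bibitem{Zha} L. Zhang, Local universality in biorthogonal Laguerre ensembles, J. Stat. Phys. 161 (2015), 688--711; arXiv:1502.03160.

\end{thebibliography}

\end{document}
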